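# Cages and logarithmic fractals in a random 2D Lorentz gas with sinks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A point particle moves among non-overlapping hard disks, drawn from an equilibrium measure and then frozen. Each disk is a sink with probability $c$. Claus, Gaspard and van Beijeren predicted stretched exponential laws for the survival probability and for the scaling of the fractal repeller. We prove that both laws change when the average includes the positions of the disks. At every activity and for every $0<c<1$, the survival probability is $t^{-3+o(1)}$ and the fraction of uncertain pairs is $[\ln(1/\varepsilon)]^{-3+o(1)}$. The exponent 3 comes from cages of three nearly touching disks. The upper bounds rest on an escape estimate for arbitrary finite configurations, uniform as the gaps close.

## 1. Introduction

A particle diffusing among static random traps can survive for a long time by staying in a large region that contains no trap. In two dimensions this mechanism gives the average survival probability

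$$P(c,t)=\exp[-(C+o(1))\,t^{1/2}],\tag{1}$$

where $c$ is the trap concentration [2,3]. Claus, Gaspard and van Beijeren [1] carried the question over to deterministic chaos. Their model is a Lorentz gas of non-overlapping random disks, some of which absorb the particle. The orbits that are never absorbed form a repeller, which is probed by the fraction $f(\varepsilon)$ of uncertain pairs of initial conditions at distance $\varepsilon$. Heuristic arguments and simulations led them to (1) and to

$$f(\varepsilon)\sim\exp[-C(\ln 1/\varepsilon)^{1/2}].\tag{2}$$

Their simulations of the infinite system repeat a cell of about a hundred disks periodically, so that only the sinks differ from one copy to the next.

Our aim is to determine both quantities when the positions are random throughout the plane. We prove that (1) and (2) then fail, and that

$$t^{-3}\lesssim P(c,t)\le t^{-3}(\ln t)^{C},\qquad \Big(\ln\frac1\varepsilon\Big)^{-3}\lesssim f(\varepsilon)\le\Big(\ln\frac1\varepsilon\Big)^{-3}\Big(\ln\ln\frac1\varepsilon\Big)^{C}.\tag{3}$$

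The lower bounds are elementary. Three disks with gaps of order $1/t$ occur with probability of order $t^{-3}$ and retain the particle for a time $t$. The main work is to show that nothing retains it more efficiently.

The flux estimate for a cage is that of Machta and Zwanzig [4]. Fontes and Mathieu [5] found a related power law for walks among random conductances. Lau, Finn and Ott [6] gave evidence that non-hyperbolic scattering, where decay is algebraic, has a singular set of integer dimension. Rigorous work on open dispersing billiards includes fixed tables with small holes [7] and periodic gases with absorbing boundaries [8]; see also the survey [9]. We know of no earlier proof of a decay law for the present model.

Our proof adapts four known tools: Sinai's proof of ergodicity [10], Chernov's growth lemma [11], the adiabatic invariant of a cusp [12], and Gordin's martingale decomposition [13]. The versions needed here must be quantitative and uniform in the gaps, and they are proved below.

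Section 2 establishes the escape estimate for finite systems. Section 3 treats the survival probability of the infinite gas, and Section 4 the repeller. Section 5 concludes. Two geometric lemmas are proved in the appendices.

## 2. The Lorentz gas of finite spatial extension

### 2.1 Description of the model

The scatterers are disjoint closed unit disks and the speed is one. The Liouville measure is $dq\,d\theta$, and $B_R$ is the ball of radius $R$ about the origin. The *throat* of two disks is the shortest segment joining them, and its length is their *gap*. A *$\delta$-cage* is a cycle of at least three distinct disks whose consecutive gaps are all less than $\delta$.

**Theorem 1.** *There is an absolute constant $C_0$ with the following property. Let $R\ge10$, $t\ge3$, $0<\delta\le1$ and $\delta t\ge(R\ln t)^{C_0}$. For any configuration centered in $B_R$ with no $\delta$-cage, the initial conditions that stay in $B_R$ during $[0,t]$ have measure at most $t^{-4}$.*

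Put $L=R\ln t$. We may assume that $t$ is large and $R\le t$. We use the following conventions.

- $C$ denotes absolute constants, $K=L^C$ and $K_\kappa=(L/\kappa)^C$. They may change from line to line.
- A number is *$\kappa$-small* if it is at most $1/K_\kappa$ with $C$ sufficiently large.
- Except in Lemma 2, the small parameters in our statements exceed a fixed power of $1/t$, so their logarithms are absorbed in $K$.

We close the system as follows. Add *guard* disks at the sites of a triangular lattice of spacing $2.2$ outside $B_{R+4}$, and take a torus of side between $4R$ and $CR$. This is a Sinai billiard with at most $CR^2$ disks. All its flights are shorter than $H-10$, where $H=CR$.

The collision space $M$ has coordinates $x=(r,\varphi)$ and metric $|dr|+|d\varphi|$. Write $b=\cos\varphi$. The collision map $T$ preserves $\nu=b\,dr\,d\varphi$. The collision $x_n=T^nx$ occurs at time $s_n$ on the disk $D_n$ of the covering plane. The sequence $(D_n)$ is the *itinerary*.

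Let $\hat s_n$ be the length of the shortest broken line visiting $D_0,\dots,D_n$. Length is convex in the vertices, and the reflection law characterizes its minimum for fixed ends. Hence

$$\hat s_n\le s_n\le\hat s_n+4.\tag{4}$$

The *core* $M_\kappa$ consists of the collisions with $b\ge\kappa$ at distance at least $\kappa$ from the other disks. It is a union of rectangles, and its complement has measure at most $K\sqrt\kappa$. An orbit visits it at most $2/\kappa$ times per unit time. So for $G\ge0$ and any $k$,

$$\int_{M_\kappa}\sum_{n:\,k\le s_n<k+1}G(x_n)\,d\nu\le\frac2\kappa\int G\,d\nu.\tag{5}$$

### 2.2 Beams

A *beam* is a family of rays, indexed by $u$ in an interval $I$, whose positions at equal times form a diverging wavefront orthogonal to the velocities. Put $J=|\partial_uq|$ and $A=|\partial_u\theta|$. We require $J\le HA$, a condition preserved by the dynamics. The mirror equations [14, Ch. 3] read

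$$\dot J=A\ \text{ in flight},\qquad A^+=A^-+2J/b\ \text{ at a collision}.\tag{6}$$

At a collision, $|\partial_ur|=J/b$ and $|\partial_u\varphi|=A^-+J/b$. A beam thus traces *increasing curves* in $M$, meaning curves of slope at least 1, with speed $A^+$. Such a curve has length at most $2\pi$ and itself emits a beam.

The function $A$ never decreases. Since $\dot J\ge J/H$ and $J(1)\ge A(0)$,

$$A(s)\ge A(0)\,e^{s/H}/(CH).\tag{7}$$

The distortion $\Gamma=\max(|\partial_u\ln J|,|\partial_u\ln A|)$ does not increase in flight. The time of a collision has $u$-derivative at most $J/b$. With $\Delta A=A^+-A^-$, differentiation of (6) therefore gives

$$|\partial_uJ^+|\le\Gamma J+J\Delta A/b,\qquad|\partial_uA^+|\le\Gamma A^++2A^+\Delta A/b.$$

It follows that, whatever the gaps,

$$\Gamma(s)\le\Gamma(0)+2\sum_n\frac{\Delta A_n}{b_n}\le\Gamma(0)+\frac{2A(s)}{\min_nb_n}.\tag{8}$$

The *size* of a beam is $\ell=\int_IA\,du$. The beam is *regular* if $\Gamma|I|\le1$. It is *$\kappa$-free* if every ray travels at least $\kappa$ before its next collision. Fractions of a beam refer to $du$.

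### 2.3 Narrow gaps and growth of beams

Consider two disks with gap $g$. Take coordinates $(\xi,y)$ centered at the midpoint $O$ of their throat, with $y$ along the line of centers. A *run* is a sequence of consecutive collisions in the billiard formed by these two disks alone. Put $y_*=\min_j|y_j|$ over the run.

**Lemma 1.** *There is an absolute $y_0>0$ such that the following hold.*

*(a) If $y_*\le2y_0$, all collisions of the run satisfy $|y_j|\le Cy_*^{2/3}$ and lie within $0.1$ of $O$. Every other disk is at distance at least $0.7$ from $O$.*

*(b) A run of $n\ge3$ collisions has $y_*\le g/2+C/n^2$.*

*(c) If a collision has $|y|\le1/2$ and $b\ge C\sqrt{|y|}$, both adjacent rays meet the other disk transversally within distance $C|y|/b$.*

*(d) For small $g$, an orbit crossing the throat arrives and leaves along lines that pass within $Cg^{2/3}$ of $O$, at an angle at most $Cg^{1/3}$ to the $\xi$-axis.*

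*(e) The points of $M$ whose orbits alternate between two disks for a time $s$ have measure at most $Ke^{-s/H}$.*

The proof is in Appendix A.

Let $S\subset M$ consist of the lines $b=0$ and of the points whose outgoing half-line is tangent to another disk centered within $H$ of the present one. Let $d(x)$ be the distance from $x$ to $S$, so that $d\le Cb$. A tangency at distance $\tau$ produces a curve of slope $-1-b/\tau$, and Lemma 1(c) gives $b\le C\tau$. On each disk, $S$ therefore consists of at most $CR^2$ curves with slopes in $[-C,0]$. Consequently

$$\text{an increasing curve has length at most }Kw\text{ in }\{d\le w\}.\tag{9}$$

**Lemma 2.** *Let $a=1/100$ and $\kappa\le y_0$. Take a regular $\kappa$-free beam of $\kappa$-small size $\ell$. After removal of a fraction at most $\ell^a$, the interval $I$ splits into intervals $I_i$. The rays of $I_i$ share their next $n_i\ge1$ disks, and then form a regular $y_0$-free beam of size between $\ell^{1-a}/2$ and $\ell^{1-a}$. This evolution, called a stage, has three further properties.*

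*(i) It lasts at most $CH\ln(1/\ell)$, and $|I_i|\ge\ell^3|I|$.*

*(ii) For $0<w<1/2$,*
$$\frac1{|I|}\sum_i\int_{I_i}\min\Big(1,\sum_{n=1}^{n_i}\frac w{d(x_n)}\Big)du\le K_\kappa\frac w\ell\ln^3\frac1{w\ell}.$$

*(iii) Fix a point $O$. Say that a flight longer than $1/4$ aims at $O$ within $w$ if its line passes within $w$ of $O$, with $O$ at least $1/4$ ahead of its start. The kept rays that make such a flight during the stage form a fraction at most $K_\kappa(w/\ell)\ln(1/\ell)$.*

The proof is in Appendix B.

### 2.4 Stable and unstable manifolds

Define
$$\Sigma^+(x)=\sum_{n\ge0}\frac{e^{-s_n/H}}{d(x_n)},\qquad\Sigma^-(r,\varphi)=\Sigma^+(r,-\varphi).$$
Every statement below has a time-reversed version.

**Lemma 3.** *In a regular $\kappa$-free beam of $\kappa$-small size $\ell$, at most a fraction $C\ell^a+K_\kappa w/\ell$ of the rays have $\Sigma^+>1/w$ at their next collision. If an increasing curve emits the beam, the same bound holds on this curve.*

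*Proof.* Iterate Lemma 2, cutting the beams to size about $\ell k^{-200}$ before stage $k$. The removed fractions add up to $C\ell^a$. The collisions of stage $k$ occur at least $(k-1)y_0$ after the first collision. Apply (ii) with $we^{-(k-1)y_0/H}$ in place of $w$ and sum over $k$. The kept rays then contribute at most $K_\kappa w/\ell$ to the mean of $\min(1,w\Sigma^+)$. On an emitting curve there is one more term, $1/d(x_0)$, which is controlled by (9). Q.E.D.

We use three standard facts [14, Chs. 4 and 5].

- The maximal manifolds $W^s(x)$ and $W^u(x)$ exist almost everywhere and form measurable partitions.
- Locally, $W^u(x)$ is the limit of the images of short increasing segments through $x_{-n}$. Their uniform parameter converges to the conditional measure of $\nu$.
- Stable holonomy is absolutely continuous, and its Jacobian is the limit of the ratio of expansion factors.

Since $T$ preserves $\Omega=b\,dr\wedge d\varphi$, the last fact can be written as follows. If $B$ is a union of stable manifolds that meet an increasing curve $W$, then

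$$\nu(B)=\int_{W\cap B}|\Omega(\partial_u,e^s)|\,du.\tag{10}$$

Here $e^s$ is the tangent vector to $W^s$, parametrized by conditional probability.

**Lemma 4.** *If $x\in M_\kappa$ and $\Sigma^+(x)\le1/w$, then $W^s(x)$ extends a distance $w/K_\kappa$ on both sides of $x$. On this segment the slope lies in $[-K_\kappa,-1]$, and $\Gamma\le KA/w$ in reversed time. The logarithms of the absolute slope and of the conditional density are $K_\kappa/w$-Lipschitz.*

*Proof.* Pull back a straight decreasing segment through $x_n$, and lengthen it until its preimage has the stated extent. By (4) and (7), its length near $x_j$ is at most $\frac12we^{-s_j/H}\le\frac12d(x_j)$. It is therefore never cut.

Since $d\le Cb$, the first bound in (8) gives $\Gamma\le KA/w$. In the core, the absolute slope is $1+bA^-/J\le1+2/\kappa$, and the density with respect to $r$ is proportional to $b/J$. This gives the Lipschitz bounds. Now let $n\to\infty$. Q.E.D.

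Suppose that a family of such segments crosses an increasing curve along a set of length $m$. By (10), subsegments of length $\zeta$, one on each, fill a set whose measure lies in

$$[\,m\zeta/K_\kappa,\ K_\kappa m\zeta\,].\tag{11}$$

**Lemma 5.** *For an absolute $0<\alpha<1$,*
$$\nu(M_\kappa\cap\{\Sigma^\pm>1/w\})\le K_\kappa w,\qquad\nu(M_\kappa\cap\{\Sigma^+>1/w,\ \Sigma^->1/w\})\le K_\kappa w^{1+\alpha}.$$

*Proof.* Put $d^-(r,\varphi)=d(r,-\varphi)$. If $\Sigma^-(x)>1/w$, then
$$\sum_n\min\big(1,we^{-|s_{-n}|/H}/d^-(x_{-n})\big)\ge1.$$
Also $\Sigma^+(x_{-n})\ge e^{-|s_{-n}|/H}\Sigma^+(x)$. By (5), the second measure in the lemma is at most
$$\frac2\kappa\sum_{k\ge0}\int\min\Big(1,\frac{we^{-k/H}}{d^-}\Big)\mathbf 1\{\Sigma^+>e^{-(k+1)/H}/w\}\,d\nu.$$
Without the indicator, the $k$th integral is at most $K(1+k)we^{-k/H}$. This proves the first bound.

Put $\eta=w^{1/C'}$, with $C'$ large compared with the constants below. We may assume $\eta\le1/L$, since otherwise the first bound implies the second. The terms with $e^{-k/H}\le\eta$ total at most $K_\kappa\eta w$. There are at most $K$ other terms, each bounded by
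$$\int\min(1,w/d^-)\,\mathbf 1\{\Sigma^+>\eta/(ew)\}\,d\nu.$$
We split this integral into three parts.

- Outside $M_\eta$, either $b<\eta$ or the point lies in a vertical strip of width $C\sqrt\eta$. This part is at most $K\sqrt\eta\,w$.
- The points of $M_\eta$ with $d^-\ge\eta/C$ contribute at most $K_\eta w^2/\eta^2$, by the first bound.
- Every other point lies on a vertical translate, by an amount at most $Cd^-$, of a curve of the time-reversed set $S$.

Near the points of the third kind, the translates are increasing curves of curvature at most $\eta^{-C}$. Cut them into arcs of length $\eta^C$, which emit regular $\eta/2$-free beams. By Lemma 3, the indicator is nonzero on a fraction at most $\eta$ of each arc. Integration over the translation gives $K\eta w$. Q.E.D.

**Lemma 6.** *Let $x,x'\in M_\kappa$ satisfy $\Sigma^-\le1/w$ and $|x-x'|\le5\zeta$, where $w$ and $\zeta/w$ are $\kappa$-small. Let $V,V'$ be the arcs of their unstable manifolds over an $r$-interval of length $\rho=\sqrt{\zeta w}$ containing both abscissas. Put*
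$$\eta=K_\kappa[\rho^a+(\zeta/w)^{1/4}].$$
*Then stable holonomy matches $V$ with $V'$ apart from a fraction $\eta$ of each. It preserves their normalized conditional measures up to a factor $1\pm\eta$.*

*Proof.* By Lemma 4, both manifolds have curvature at most $K_\kappa/w$ over a length much greater than $\rho$. They do not cross. Their distance over the interval is therefore at most $K_\kappa\zeta$, and their slopes differ by at most $K_\kappa\sqrt{\zeta/w}$.

Put $w'=\sqrt{\zeta\rho}$, so that $w'/\rho=\zeta/w'=(\zeta/w)^{1/4}$. By Lemma 3, all but a fraction $\eta$ of $V$ has $\Sigma^+\le1/w'$. The stable manifolds of these points reach $V'$, except within $K_\kappa\zeta$ of the ends. Holonomy preserves the measure in (10). By Lemma 4, the density of this measure with respect to $r$ changes by a factor $1\pm\eta$ between the two ends of each connecting segment. The conditional densities on $V$ and $V'$ are constant to the same accuracy. Q.E.D.

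### 2.5 A nearly invariant function

Fix $1/t\le\beta\le1$. Let $N\ge0$ be the index of the first collision with a guard. Put $v=\exp(-\beta\hat s_N)$, with $v=0$ if there is no such collision. This function is constant on stable manifolds.

Let $\mathcal F_0$ be the $\sigma$-algebra of unstable manifolds and $\mathcal F_n=T^{-n}\mathcal F_0$. Define
$$h=E[v\mid\mathcal F_0],\qquad h^*(x)=\sup\{|h(x_n)-h(x)|:0\le s_n\le4L^2\}.$$

**Lemma 7.** *For each core $M_\kappa$ there is a function $h^+$, constant on stable manifolds, such that*
$$\int_{M_\kappa}\big(h^{*2}+|h-h^+|^2\big)\,d\nu\le K_\kappa\beta.$$

*Proof.* Off the guards, $0\le v\circ T-v\le\beta H$. On the guards, $v\circ T\le v$. Since $v\circ T-v$ has integral zero, its $L^1$ norm is at most $K\beta$. Write $h\circ T-h=m_1+m_2$, where
$$m_1=E[v\mid\mathcal F_1]-h,\qquad m_2=E[v\circ T-v\mid\mathcal F_1].$$
Then $\|m_2\|_1\le K\beta$. The term $m_1$ is a martingale difference, and
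$$\|m_1\|_2^2=\|E[v\mid\mathcal F_1]\|_2^2-\|h\circ T\|_2^2\le2\|m_2\|_1.$$

*The bound on $h^*$.* The set $Y=\{D_{-2}\ne D_0\}$ belongs to $\mathcal F_0$. No ball of radius $0.1$ meets three disks, so an orbit visits $Y$ at most $C$ times per unit time. Thus (5) holds on $Y$ with the constant $C$.

Start in $Y$ and stop when $\hat s_n>5L^2$. Use Doob's inequality for the sums of $m_1$, the $L^1$ bound for the sums of $m_2$, and $0\le h\le1$. The maximal deviation of $h$ then has squared $L^2(Y)$ norm at most $K\beta$.

By Lemma 1(e), outside a set of measure $Ke^{-L^2/H}$, every point last visited $Y$ less than $L^2$ ago. Each visit accounts for at most $K_\kappa$ such core points. This proves the bound on $h^*$.

*The construction of $h^+$.* Let $n_1,n_2$ be the first indices with $\hat s_n\ge L^2$ and $\hat s_n\ge2L^2$. Put $w=t^{-C'}$ with $C'$ large. Divide $M$ into vertical strips of width about $w^{3/2}$. Let $\tilde h$ be the conditional expectation of $v$ given the unstable manifold and the strip. Then
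$$\tilde h(x_{n_1})=E[v(x_{n_1})\mid\mathcal H],$$
where $\mathcal H$ is generated by $\mathcal F_{n_1}$ and the strip containing $x_{n_1}$.

By (7), the atoms of $\mathcal F_{n_1}$ are shorter than any fixed power of $1/t$. So are the images at index $n_1$ of the atoms of $\mathcal F_{n_2}$. Hence an atom of $\mathcal H$ that meets $M_\kappa$ lies in $M_{\kappa/2}$. Moreover, by (5), the atoms of $\mathcal F_{n_2}$ that straddle a strip boundary have measure at most $K_\kappa\beta$ there.

Replacing $v(x_{n_1})$ by $v(x_{n_2})$ also costs at most $K_\kappa\beta$ in $L^1$, again by (5). So $\tilde h(x_{n_1})$ equals $E[h(x_{n_2})\mid\mathcal H]$ up to that error. Since $|h(x_{n_2})-h(x)|\le h^*(x)$, Jensen's inequality gives
$$\int_{M_\kappa}|\tilde h(x_{n_1})-h(x)|^2\,d\nu\le K_\kappa\beta.$$

Call $x$ exceptional if $x_{n_1}$ lies outside $M_{t^{-4}}$, or has $\Sigma^->1/w$, or is within $w^2$ of a strip boundary. By (5) and Lemma 5, the exceptional points of $M_\kappa$ have measure at most $K_\kappa\beta$.

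Two nonexceptional points on one stable manifold have the same $n_1$, and their images are within $w^2$ of each other. Lemma 6 with $\zeta=w^2$ shows that their values of $\tilde h(x_{n_1})$ differ by at most $\beta$. Define $h^+$ on each stable manifold as the conditional mean of these values, or as zero if there are none. Q.E.D.

### 2.6 Chambers and throats

We now fix the scales, in the following order.

1. Choose $\ell_*$, a power of $1/L$, such that $\ell_*^a$ is $y_0$-small.
2. Put $\kappa=\ell_*^6$.
3. Choose $\zeta$, a power of $1/L$, which is $\kappa$-small.
4. Put $\beta=\delta\zeta^{15}$. For $C_0$ large, $\beta t\ge L^2$.

Apply Lemma 7 to $M_{\kappa^2/2}$. Let $E$ be the subset of this core where $h^*>\zeta^2$ or $|h-h^+|>\zeta^2$. Then

$$\nu(E)\le\delta\zeta^{10}.\tag{12}$$

Cut the table along all throats of gap less than $\kappa$. The resulting components are the *chambers*.

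**Lemma 8.** *Each chamber has a value $\bar h$ such that $|h-\bar h|\le\sqrt\zeta$ and $|h^+-\bar h|\le\sqrt\zeta$ on its part of $M_\kappa$, outside a set of total measure at most $\zeta^{\alpha/5}$.*

*Proof.* Put $w=\zeta^{1-\alpha/3}$. Call $x\in M_{\kappa^2}$ *u-good* if $\Sigma^-(x)\le1/w$ and $E$ has relative conditional measure at most $\zeta^3$ in every arc of $W^u(x)$ containing $x$. Define *s-good* symmetrically. By the one-dimensional maximal inequality, the second condition fails on a set of measure at most $2\zeta^7$.

Tile the rectangles of $M_{\kappa^2}$ by near-squares of side about $\zeta$. Call a square u-good if a third of its area is u-good, and likewise for s-good. Otherwise call it bad. A third of a bad square is neither u-good nor s-good. By Lemma 5, the number of bad squares is at most
$$K_\kappa\zeta^{-2}(w^{1+\alpha}+\zeta^7)\le\zeta^{-1+\alpha/4}.$$

We make two comparisons.

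- Let $x,x'$ be u-good and within $5\zeta$ of each other. Lemma 6 provides a stable manifold meeting their unstable manifolds outside $E$. Hence $|h(x)-h(x')|\le2\zeta^2$.
- Let $x$ be u-good and lie in or next to an s-good square. The stable manifolds of the s-good points of that square cross $W^u(x)$ within $K_\kappa\zeta$ of $x$. By (11), their trace has length at least $\zeta/K_\kappa$, so it is not contained in $E$. Hence $|h(x)-h^+(x')|\le\zeta^2$ for some s-good $x'$ in the square.

The time-reversed comparisons also hold. Label a good square by $h$ at a u-good point, or by $h^+$ at an s-good point, according to its type. Labels of adjacent good squares then differ by at most $3\zeta^2$.

Only a fraction $C\zeta^{\alpha/4}$ of the rows and columns contain a bad square. The others form a connected grid with paths of at most $C/\zeta$ squares. By Lemma 5, all points outside a set of measure $K_\kappa w$ are both u-good and s-good. So on each rectangle, $h$ and $h^+$ are within $C\zeta$ of a constant, outside a set of measure $K_\kappa\zeta^{\alpha/4}$.

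It remains to compare rectangles. Take two core points in one chamber and move them a distance $\kappa/2$ along the normals. They can then be joined by a path at distance at least $\kappa/2$ from the disks. Follow the boundary point nearest to this path. It lies on an empty ball of radius at least $\kappa/2$, and is therefore at distance at least $\kappa/2$ from the other disks. It moves continuously except for jumps along chords of such balls.

Each chord is a flight with $b\ge\kappa/(4H)$ at both ends. A set of nearby flights of measure $1/K_\kappa$ therefore joins the same two rectangles. Outside $E$ we have $|h\circ T-h|\le\zeta^2$, so the two constants differ by at most $C\zeta$. There are at most $CR^2$ rectangles. Q.E.D.

**Lemma 9.** *Let $B\subset M_\kappa$ be a union of components of sets $W^s\cap M_\kappa$, with $\nu(B)\le\zeta^{\alpha/6}$. In a regular $y_0$-free beam of size $\ell\le\ell_*$, all but a fraction $C/L$ of the rays have a collision in $M_\kappa\setminus B$ within time $L^2$. Among the rays of the beam, at most a further fraction $Kw/\ell$ aim within $w$ at a given point before this collision.*

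*Proof.* Iterate Lemma 2 until the size exceeds $\ell_*$, and then cut to size about $\ell_*$. The removed fractions total at most $C\ell_*^a$. The time needed is at most $CH\ln(1/\ell)\le L^2/2$.

Consider the next collision. By Lemma 3, all but a fraction $C/L$ of the rays have $\Sigma^+\le\ell_*^{-2}$ there, and hence $b\ge2\kappa$. A fraction at most $K\sqrt\kappa/\ell_*$ land within $2\kappa$ of another disk. By (11), the remaining rays that land in $B$ form a fraction at most $K_\kappa\nu(B)\le1/L$. The last claim follows from Lemma 2(iii). Q.E.D.

**Lemma 10.** *Every chamber has $\bar h\ge1-\zeta^{1/3}$.*

*Proof.* A chamber bordering a guard has $\bar h\ge1-\sqrt\zeta$, because $h=1$ on the guards. Suppose the claim fails. There are at most $CR^2$ chambers, so they split into two nonempty classes whose values differ by more than $3\sqrt\zeta$.

The throats between the two classes disconnect the table, and therefore contain a cycle. Since there is no $\delta$-cage, the widest of them has gap $g\in[\delta,\kappa)$.

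The crossings of this throat in one direction have flux measure $2g$. By Lemma 1(d), they leave along a set of lines of measure at most $Cg$. This set is a union of fans of size $\ell=Cg^{1/3}$, issued from points of the line of centers. Started at distance $0.3$ from the throat, these fans are regular $y_0$-free beams.

Apply Lemma 9 with $B=\{|h^+-\bar h|>\sqrt\zeta\}$. By Lemma 1(d), a ray that crosses a separating throat must first aim at its midpoint within $Cg^{2/3}$. This concerns a fraction at most $Kg^{2/3}/\ell\le Kg^{1/3}$.

Hence most of the crossings lead, within time $L^2$, to a core point $x^+$ of the class they enter, with $|h^+(x^+)-\bar h|\le\sqrt\zeta$. By time reversal, most come from a core point $x^-$ of the other class, with $|h(x^-)-\bar h|\le\sqrt\zeta$. By Lemma 1(e), most complete their run within time $L^2$.

A set of crossings of measure at least $g$ has all three properties. For these, $|h(x^-)-h^+(x^+)|>\sqrt\zeta$, so $x^-\in E$ or $x^+\in E$. Each point of $E$ accounts for at most $CL^2$ crossings. Then (12) gives $g\le CL^2\delta\zeta^{10}<\delta$, a contradiction. Q.E.D.

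### 2.7 Escape

*Proof of Theorem 1.* Since $h$ is a conditional expectation of $v\le1$, Lemmas 8 and 10 give
$$\nu(M_\kappa\cap\{v<1/2\})\le\zeta^{\alpha/6}.$$
Apply Lemma 9 to this set. At least half of every regular $y_0$-free beam of size between $t^{-C}$ and $\ell_*$ hits a guard within time $2/\beta$.

Remove the initial positions within $t^{-6}$ of a disk. At each remaining position, split the directions into fans of size about $\ell=t^{-C'}$, with $C'$ large. Apply Lemma 2 repeatedly, cutting back to size about $\ell$ after each stage. At most $Ct$ stages are needed to reach time $t$, so the removed fraction is at most $Ct\ell^a\le t^{-6}$.

This produces nested partitions into beams. By (4), the elapsed times within each beam agree up to a constant. Inspect the partition at the first stage ending after each multiple of $3/\beta$. From one inspection to the next, the measure of the beams that have met no guard is at least halved.

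An orbit that stays in $B_R$ meets no guard. Such orbits therefore have measure at most
$$CR^2\big(2^{-\beta t/3}+t^{-6}\big)\le t^{-4}.$$
Q.E.D.

## 3. The random Lorentz gas of infinite spatial extension

### 3.1 Description of the model

The centers of the disks follow any hard-disk Gibbs measure of activity $z>0$. This means that, given the centers outside a bounded set $\Lambda$, those inside form a Poisson process of intensity $z$ conditioned on the absence of overlaps. We use two immediate consequences.

- **(G1)** The $k$-point correlation functions are at most $z^k$.
- **(G2)** Given the outside of $\Lambda$, a non-overlapping configuration of exactly $k$ centers, all at distance more than 2 from $\partial\Lambda$, has density at least $z^ke^{-z|\Lambda|}$.

Each disk is independently a sink with probability $c\in(0,1)$. Let $P(c,t)$ be the expected Liouville measure of the initial conditions in $B_1$ that meet no sink up to time $t$, normalized by $P(c,0)=1$. For a translation-invariant gas this is the usual averaged survival probability. Constants $C_1$ may depend on $z$ and $c$.

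### 3.2 Algebraic decay

**Theorem 2.** *For all large $t$,*
$$t^{-3}/C_1\le P(c,t)\le t^{-3}(\ln t)^C.$$

*Proof of the lower bound.* Consider three disks with mutual gaps at most $\delta=1/(12t)$, whose centroid lies within $0.3$ of the origin. By (G2), such a triple is present and contains no sink with probability at least $\delta^3/C_1$.

The region enclosed by the disks and their throats lies in $B_1$. Its area is at least $\sqrt3-\pi/2$, so its Liouville measure exceeds 1. The outward flux through the throats is at most $6\delta$. The initial conditions that leave by time $t$ thus have measure at most $1/2$, and all the others survive.

*Proof of the upper bound.* Put $R=(\ln t)^4$ and $\delta=(R\ln t)^{C_0}/t$.

A $\delta$-cage is either a triangle or contains a path of four disks. Each case imposes three gaps less than $\delta$. By (G1), a $\delta$-cage centered in $B_R$ has probability at most $C_1R^2\delta^3$. When there is none, Theorem 1 bounds the measure of the orbits that stay in $B_{R-5}$ by $t^{-4}$.

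Next consider segments of length $(\ln t)^2$ in $B_R$. Each lies within $1/4$ of one of $R^C$ reference segments. Place disjoint balls of radius 4 along a reference segment. By (G2), given its exterior, each ball has probability at least $1/C_1$ of containing a disk center within $1/2$ of its middle. Such a disk blocks the segment. So some segment is free of disks with probability at most $R^Ce^{-(\ln t)^2/C_1}$.

If no segment is free, an orbit leaving $B_{R-5}$ has met at least $(\ln t)^2/2$ distinct disks. The probability that none is a sink is at most $(1-c)^{(\ln t)^2/2}$. Adding these contributions proves the theorem. Q.E.D.

## 4. Scaling of the fractal repeller

Following [1], we probe the repeller along a line of initial conditions, here the directions at a fixed position. The pair $(q,\theta)$, $(q,\theta+\varepsilon)$ is *uncertain* if the sequence of disks up to and including the first sink is not constant on $[\theta,\theta+\varepsilon]$. Let $f(\varepsilon)$ be the fraction of uncertain pairs, averaged as in Section 3.1.

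**Theorem 3.** *For all small $\varepsilon$,*
$$\frac1{C_1}\Big(\ln\frac1\varepsilon\Big)^{-3}\le f(\varepsilon)\le\Big(\ln\frac1\varepsilon\Big)^{-3}\Big(\ln\ln\frac1\varepsilon\Big)^C.$$

*Proof.* For the lower bound, take a ray that stays for a time $t$ in one of the triangular cages of Section 3.2. If its pair is certain, the whole interval shares its itinerary up to that time. By (4) and (7), with $H$ now an absolute constant, the interval is mapped to an increasing curve of length at least $\varepsilon e^{t/C}/C$. This is impossible when $t$ is a sufficiently large multiple of $\ln(1/\varepsilon)$. The lower bound in Section 3.2 then applies.

For the upper bound, take $R=(\ln t)^4$ and use the nested partitions of Section 2.7. Their construction does not require the absence of cages. By Lemma 2(i), the intervals kept after the stages covering time $t$ have length at least $e^{-Ct\ln t}$. Choose $t$ so that $\varepsilon=e^{-2Ct\ln t}$.

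Outside a set of measure $t^{-4}$, the itinerary in the closed table is then constant on $[\theta,\theta+\varepsilon]$ up to time $t$. The pair is certain if, in addition, the ray is absorbed before time $t$ and before leaving $B_{R-5}$. The estimates of Section 3.2 give $f(\varepsilon)\le t^{-3}(\ln t)^C$. Since $t$ is of order $\ln(1/\varepsilon)/\ln\ln(1/\varepsilon)$, the theorem follows. Q.E.D.

Thus $f(\varepsilon)\to0$, while the uncertainty exponent $\lim\ln f(\varepsilon)/\ln\varepsilon$ is zero. This confirms, for the averaged uncertainty exponent, the picture in [1] of a fractal of integer dimension. The correction to the power law is logarithmic, however, and is much weaker than (2).

## 5. Conclusions

In the equilibrium hard-disk Lorentz gas with sinks, the averaged long-time survival is governed by narrow gaps between scatterers. The survival probability decays with exponent 3, and the repeller has the corresponding logarithmic scaling. The exponent depends neither on the activity nor on the concentration of sinks, and it equals the smallest number of disks that can enclose the particle.

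These results do not contradict the simulations of [1]. A periodically repeated cell has a smallest gap, which removes the cages responsible for (3).

We have not determined whether the logarithmic factors in the upper bounds can be removed. The decay in a single typical infinite configuration is also not treated here.

## Appendix A. Proof of Lemma 1

Write the collision points as $P_j=(\xi_j,y_j)$, with $\xi_j=\sin\alpha_j$. On the facing halves of the disks,
$$\xi^2/2\le|y|\le g/2+\xi^2.$$

**(c)** The power of a collision point $P$ with respect to the other disk is $(4+2g)|y|$. The vector from $P$ to the center of that disk is $n-2P$, where $n$ is the normal at $P$, and $|P|\le C\sqrt{|y|}$. Along either adjacent ray, the power at distance $s$ is therefore at most
$$(4+2g)|y|-2s(b-2|P|)+s^2.$$
If $b\ge C\sqrt{|y|}$, this becomes negative for some $s\le C|y|/b$.

**(b)** Let $\gamma_j\in(0,\pi)$ be the angle between the flight leaving $P_j$ and the $\xi$-axis. At a collision interior to the run,
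$$\gamma_j=\gamma_{j-1}-2\alpha_j,\qquad b_j=\sin\frac{\gamma_{j-1}+\gamma_j}2\ge|\xi_j|.$$
Each collision changes $\dot\xi$ by $2b\xi$. So $|\xi|$ is convex in time, and $\xi$ changes sign at most once. It follows that $\sum|\alpha_j|\le\pi$ over the interior collisions, which gives (b).

**(a)** A flight of length $\tau$ from $P_j$ to $P_{j+1}$ crosses the $\xi$-axis at distances $s,s'$ from its ends, with $s/s'=|y_j|/|y_{j+1}|$. The crossing point has the same power with respect to both disks, so $s(s+2b_j)=s'(s'+2b_{j+1})$. Adding $ss'$ to both sides yields the exact relation
$$|y_j|(\tau+2b_j)=|y_{j+1}|(\tau+2b_{j+1}).$$
Thus $|y_j|b_j$ increases when $|y_j|$ decreases, and conversely. Since $|y_j|$ first decreases and then increases, $|y_j|b_j\le y_*$ for all $j$.

At interior collisions this gives $|\xi_j|^3\le2y_*$. A flight from $P_j$ to the other disk is no longer than the tangent from $P_j$, whose length is at most $C\sqrt{|y_j|}$. This controls the first and last collisions. Finally, the center of a third disk is at distance at least $\sqrt{4-(1+g/2)^2}$ from $O$.

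**(d)** A point of the throat has power at most $Cg$ with respect to each disk. If the crossing flight has an end on one of them, then $y_*\le Cg$. By (a), the first and last collisions of the maximal run have $|y|\le Cg^{2/3}$ and $|\xi|\le Cg^{1/3}$. By (c), they have $b\le Cg^{1/3}$. This gives (d). Otherwise the line of the flight misses both disks, and its angle to the axis is at most $C\sqrt g$.

**(e)** The rays of a beam leaving the facing half of one disk do not cross. Their direction turns monotonically and never points away from the other disk along the line of centers. Those that hit the other disk therefore form an interval. By induction, the rays whose run has at least $j$ collisions form an interval.

Apply this to each fan $r=\text{const}$ and each of the at most $CR^2$ possible partner disks. Here $\hat s_j=jg$. By (4), a run lasting a time $s$ has at least $(s-4)/g$ flights. By (7), the corresponding interval has length at most $CHe^{-s/H}$. Integration over $r$ proves (e). Q.E.D.

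## Appendix B. Proof of Lemma 2

Normalize $u$ so that $1\le A\le e$ initially. Then $|I|\le\ell\le e|I|$, and $J\ge\kappa$ at every collision. Put
$$\Lambda=\ell^{-3a},\qquad\sigma=\ell^{1-a},\qquad n=\lceil\ell^{-7/8}\rceil.$$

**Active intervals.** Call an interval of rays with a common finite itinerary *active* if one of its rays has $A\le\Lambda$ after the last collision. By (6), this ray has $b\ge2\kappa/\Lambda$ at all its collisions.

Move away from it within the interval. As long as $A\le4\Lambda$, each $b$ changes by at most $4\Lambda\ell$ and stays above $\kappa/\Lambda$. By (8), $\ln A$ then changes by at most $1+8\Lambda^2\ell/\kappa<1.1$. Hence $A\le4\Lambda$ and $b\ge\kappa/\Lambda$ on the whole interval.

The rays of an active interval thus form a bundle of width at most $CH\Lambda\ell\ll(\kappa/\Lambda)^2$. They split, according to their next disk, into at most $CH$ intervals, which we call *children*. If a child is active, every line of the bundle crosses its disk. Two disjoint disks crossed by all the lines are met in the same order along each. So at most one child is active.

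**Steps.** Start from the active interval, initially $I$. Each child lands on an arc of length at most $C\sqrt{H\Lambda\ell}$. If some landing point has $|y|\le y_0$ relative to a neighboring disk, follow all rays of the child to the end of their runs. By Lemma 1(a), no third disk interferes. Otherwise stop the child after this one collision. In both cases the next flight has length at least $y_0$.

This *step* splits the active interval into *pieces*, and by the preceding argument at most one piece is active. Repeat the step on that piece and stop all the others. By (7), there are at most $K\ln(1/\ell)$ steps.

Within a child, the rays whose run has at least $j$ collisions form nested intervals $Q_j$, as shown in Appendix A. The pieces are the components of $Q_j\setminus Q_{j+1}$, and each contains an end of $Q_j$. An end of $Q_j$ that is not an end of $Q_1$ has a grazing collision. So all but two pieces of each child have a grazing end.

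**Removed rays.** For each child we remove three sets.

1. *The interval $Q_n$.* Suppose first that $g\le n^{-9/5}$. Lemma 1(a,b) gives $|y_1|\le Cn^{-6/5}$. The incoming flight has length at least $\kappa$, so Lemma 1(c) gives $b_1^2\le Cn^{-6/5}/\kappa$. Since $|\partial_u\sin\varphi|\ge J\ge\kappa$, we get $|Q_n|\le K_\kappa n^{-6/5}\le K_\kappa\ell^{1.05}$.

   Suppose next that $g>n^{-9/5}$. By (6), each flight and collision multiplies $J+\sqrt g\,A$ by at least $1+\sqrt g$. The image of $Q_n$ has length at most $2\pi$ and $n\sqrt g\ge n^{1/10}$, so $|Q_n|$ is smaller still.

2. *The rays with $b_j\le10\sigma$ for some $j\le n$.* The same bound on $\partial_u\sin\varphi$ gives measure at most $K_\kappa n\sigma^2\le K_\kappa\ell^{1.1}$.

3. *The stopped pieces of size less than $\sigma$ with no grazing end.* There are at most two, and $A>\Lambda$ on them. Each has measure at most $\sigma/\Lambda=\ell^{1+2a}$.

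A piece of size less than $\sigma$ with a grazing end already lies in the second set, because every $\varphi_j$ varies by at most $\sigma$ on it.

**Kept intervals.** Cut each remaining stopped piece into intervals of size between $\sigma/2$ and $\sigma$. Keep those that contain a ray outside the second set. On such an interval, all collisions have $b\ge9\sigma$, and (8) gives
$$\int\Gamma\,du\le\frac e\ell\cdot\frac\sigma\Lambda+\frac29<\frac14.$$
Thus $A$ is nearly constant there, and the pointwise form of (8) shows that the beam is regular.

Finally remove the intervals on which $A$ exceeds $\ell^{-3}$ somewhere. Each piece has size at most $2\pi$, so this costs at most $Cn\ell^3$ per child. There are at most $K\ln(1/\ell)$ children in all, so the total removed fraction is at most $\ell^a$.

**Properties (i)–(iii).** Property (i) follows from $A\le\ell^{-3}$ and (7).

For (ii), the $j$th collisions of a child form an increasing curve, traced with speed $A^+\ge2j\kappa$. By (9), they contribute at most $K_\kappa w\ln(1/w)/j$ to $\int\min(1,w/d)\,du$. Sum over $j\le n$ and over the children.

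For (iii), flights inside a run are shorter than $1/4$, so only the first flight of each step is concerned. On this flight the rays form a narrow bundle. Where $O$ is at least $1/4$ ahead, its signed distance from the line is monotone in $u$, with speed at least $1/4$. Each step therefore contributes measure at most $Cw$. Q.E.D.
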